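\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PR}{\mathbb P}
\newcommand{\sgr}{\mathfrak S}
\newcommand{\cO}{\mathscr O}
\newcommand{\cM}{\mathscr M}
\newcommand{\cA}{\mathscr A}
\newcommand{\cB}{\mathscr B}
\newcommand{\cC}{\mathscr C}
\newcommand{\cT}{\mathscr T}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pr}{\operatorname{pr}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Motives of compact K\"ahler manifolds]
{\bf On the finite-dimensionality of motives of compact K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
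\noindent Let $X$ be a compact K\"ahler manifold, and let $\Gamma_\sigma$ be the graph of a permutation $\sigma$ of the factors of $X^n$. For projective $X$, the Kimura--O'Sullivan conjecture predicts that the cycles $\Gamma_\sigma$ become linearly dependent modulo rational equivalence when $n$ is large. We prove that any such dependence forces $X$ to be projective. The same holds in the Grothendieck group of coherent analytic sheaves for several classes of manifolds, including all tori and all K\"ahler manifolds of dimension at most three. Consequently, the finite-dimensionality, nilpotence and smash-nilpotence conjectures do not extend to the K\"ahler category. In particular, the $25$th exterior power of the motive of any non-projective K3 surface is non-zero, although it has no cohomology.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Let $X$ be a connected compact complex manifold. Write $CH(X)$ for the group of analytic cycles on $X$ with coefficients in $\QQ$, modulo divisors of meromorphic functions on subvarieties. Write $K(X)$ for the Grothendieck group of coherent analytic sheaves on $X$, tensored with $\QQ$. A permutation $\sigma\in\sgr_n$ sends a point $x=(x_1,\dots,x_n)$ of $X^n$ to $x_\sigma=(x_{\sigma(1)},\dots,x_{\sigma(n)})$. Let $\Gamma_\sigma\subset X^n\times X^n$ be the graph of this map. For projective $X$, Kimura and O'Sullivan conjectured that the motive of $X$ is finite-dimensional, \cite{Kimura}, \cite{AK}. A finite-dimensional motive is killed by a Schur functor, \cite{Mazza}, so the conjecture predicts a non-trivial relation
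$$
\sum_{\sigma\in\sgr_n}a_\sigma[\Gamma_\sigma]=0
$$
in $CH(X^{2n})$ for large $n$. By Riemann--Roch, this amounts to the same relation between the sheaves $\cO_{\Gamma_\sigma}$ in $K(X^{2n})$. The conjecture is known for curves and abelian varieties, \cite{Kimura}. Recent preprints treat surfaces with $p_g=0$, \cite{OpenAI}, and new families of K3 surfaces, \cite{FF}.

In cohomology such relations hold on every compact manifold, so one may ask whether the conjecture needs projectivity. For the Hodge conjecture the corresponding question was answered in two steps. Zucker showed that analytic cycles do not generate the Hodge classes of a K\"ahler manifold in general, \cite{Zucker}. Voisin showed that Chern classes of coherent sheaves do not generate them either, \cite{Voisin}. The second step is the finer one, since a manifold without subvarieties can carry many sheaves. Here we consider both versions of the question for finite-dimensionality.

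To state the result, recall that the algebraic dimension $a(X)$ is the transcendence degree of the field $\CC(X)$ of meromorphic functions on $X$. After a modification of $X$ there is a holomorphic map $f:X\to B$ with connected fibers onto a projective manifold, such that $\CC(X)=f^*\CC(B)$. It is called the algebraic reduction of $X$, see \cite{Ueno}.

\begin{theorem}
\label{main}
Let $X$ be a compact K\"ahler manifold which is not projective. Then, for every $n$, the cycles $\Gamma_\sigma$, $\sigma\in\sgr_n$, are linearly independent in $CH(X^{2n})$. Suppose in addition that one of the following holds:
\begin{itemize}
\item[{\it (i)}] $X$ has a dominant meromorphic map onto a variety of positive dimension and of algebraic dimension zero;
\item[{\it (ii)}] for some generically finite cover of $X$, the general fiber of the algebraic reduction has non-zero first Betti number;
\item[{\it (iii)}] $\dim X\leq 3$.
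\end{itemize}
Then, for every $n$, the classes of the sheaves $\cO_{\Gamma_\sigma}$ are linearly independent in $K(X^{2n})$.
\end{theorem}

Condition (i) holds whenever $a(X)=0$, for instance for a very general compact hyperk\"ahler manifold. Condition (ii) holds for every non-projective torus. Classes of coherent sheaves can be composed as correspondences, so they define a category of motives of compact complex manifolds, which we recall in Section \ref{prelim}. Let $M(X)$ be the motive of $X$ there. Let $b^+$ and $b^-$ be the sums of the even and of the odd Betti numbers of $X$.

\begin{corollary}
\label{cor}
Let $X$ be a non-projective compact K\"ahler manifold satisfying (i), (ii) or (iii). Then no Schur functor kills $M(X)$, so $M(X)$ is not finite-dimensional. For $n=(b^++1)(b^-+1)$ the manifold $X^n$ has a non-zero idempotent self-correspondence whose Chern character in $H^*(X^{2n},\QQ)$ is zero.
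\end{corollary}

Thus a homologically trivial correspondence on a K\"ahler manifold need be neither nilpotent nor smash-nilpotent, in contrast with Voevodsky's conjecture for projective varieties, \cite{Voevodsky}. There is also a consequence for a projective K3 surface $S$. Transporting sheaves along twistor lines is an effective way to construct correspondences, see for example \cite{MSY}. A relation between the $\cO_{\Gamma_\sigma}$ on $S^{2n}$ is witnessed by finitely many short exact sequences. By Theorem \ref{main}, these sequences cannot be carried along any deformation of $S$ to a non-projective surface.

The result has two limits. It does not decide the Kimura--O'Sullivan conjecture for any projective variety. Also, we expect the second assertion of Theorem \ref{main} to hold without conditions (i)--(iii), but we have not proved this.

The closest earlier results known to us concern derived categories. Bondal and Van den Bergh showed that the derived category of a compact surface without curves is not saturated, \cite{BVdB}. To\"en and Vaqui\'e showed that saturatedness forces a compact complex manifold to be algebraic, \cite{TV}. A relation in the Grothendieck group is not known to imply saturatedness, and our arguments are different. The geometric input is the structure theory of K\"ahler manifolds due to Campana and Fujiki. In particular, the assertion on cycles is a short deduction from Campana's projectivity criterion.

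Section \ref{prelim} recalls this structure theory and gives two ways to detect classes in $K$. Section \ref{proofmain} contains the proofs of Theorem \ref{main} and Corollary \ref{cor}.

\section{\it Preliminary results}
\label{prelim}

A variety is a reduced and irreducible compact complex space, and a manifold is a non-singular variety. A point is very general if it lies outside a suitable countable union of proper closed analytic subsets. If $Y'\to Y$ is surjective and generically finite, then $\CC(Y')$ is algebraic over $\CC(Y)$, so that $a(Y')=a(Y)$.

Let $X$ and $Y$ be manifolds. Derived tensor products and pull-backs are defined on $K$ because the local rings are regular. Derived push-forwards are defined by Grauert's coherence theorem. Hence a class $\alpha\in K(X\times Y)$ induces a linear map
$$
\alpha_*:K(X)\longrightarrow K(Y)\;,\qquad
\beta\longmapsto \pr_{2*}(\alpha\cdot\pr_1^*\beta)\;,
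$$
and such classes are composed by the usual convolution formula. The pseudo-abelian envelope of the resulting category of correspondences is a rigid tensor category, and $M(X)$ is the object defined by $X$. For projective manifolds this gives Chow motives with the Tate twist forgotten.

The class of $\cO_{\Gamma_\sigma}$ acts on $K(X^n)$ as the push-forward $\sigma_*$ along $x\mapsto x_\sigma$. Therefore the classes of the $\cO_{\Gamma_\sigma}$ are linearly independent as soon as the classes $\sigma_*\beta$ are linearly independent for one $\beta\in K(X^n)$. We will take for $\beta$ either the class of a point or an exterior product of sheaves of positive rank.

A K\"ahler manifold $S$ of dimension at least two is called {\it simple} if its very general point lies on no subvariety other than that point and $S$. We need the following three known results.

\begin{proposition}[Campana]
\label{campana}
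If a K\"ahler manifold $X$ is not projective, then a very general pair of points of $X$ is not contained in any connected compact curve.
\end{proposition}

\begin{proof}
See \cite{Campana}. It is shown there that the quotient of $X$ by chains of compact curves exists as a meromorphic fibration, and that its base is a point only if $X$ is Moishezon. A K\"ahler Moishezon manifold is projective.
\end{proof}

\begin{proposition}[Campana, Fujiki]
\label{semisimple}
Let $Z$ be a K\"ahler manifold of positive dimension with $a(Z)=0$. Suppose that $Z$ has no dominant meromorphic map onto a variety $Z'$ with $0<\dim Z'<\dim Z$. Then there are a simple manifold $S$, an integer $k\geq 1$ and a manifold $V$ with generically finite surjective holomorphic maps $V\to Z$ and $V\to S^k$.
\end{proposition}

\begin{proof}
The general fiber of a minimal fibration is either Moishezon or isotypically semi-simple, see \cite{Fujiki} and \cite[\S 2]{COP}. Apply this to the map from $Z$ to a point.
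\end{proof}

\begin{proposition}[Kodaira, Kawai, Fujiki]
\label{lowdim}
Let $X$ be a K\"ahler manifold, and let $F$ be the general fiber of its algebraic reduction. If $a(X)=\dim X-1$, then $F$ is an elliptic curve. If $\dim X=3$ and $a(X)=1$, then one of the following holds:
\begin{itemize}
\item[{\it (a)}] $F$ is bimeromorphic to a torus or to a $\PR^1$-bundle over an elliptic curve;
\item[{\it (b)}] $X$ is bimeromorphic to $(C\times S)/G$, where $C$ is a curve, $S$ is a surface with $a(S)=0$, and $G$ is a finite group acting diagonally.
\end{itemize}
\end{proposition}

\begin{proof}
See \cite[\S 12]{Ueno} for the first assertion, and the classification of threefolds in \cite{Fujiki} for the second.
\end{proof}

Our first tool separates the class of a point from all sheaves supported away from it.

\begin{lemma}
\label{points}
Let $W$ be a manifold and let $p\in W$. Suppose that every subvariety of $W$ through $p$ has algebraic dimension zero. Then there is a linear map
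$$
\mu_p:K(W)\longrightarrow\QQ
$$
which sends the skyscraper sheaf $\CC_p$ to $1$ and vanishes on all sheaves whose support does not contain $p$.
\end{lemma}

\begin{proof}
Let $\cC_k\subset\Coh(W)$ be the Serre subcategory of sheaves whose support has dimension at most $k$ at $p$. In particular, $\cC_{-1}$ consists of the sheaves with zero stalk at $p$. For $k\geq 0$ put
$$
\cA_k=\cC_k/\cC_{-1}\;,\qquad
\cB_k=\cA_k/\cA_{k-1}=\cC_k/\cC_{k-1}\;.
$$
For $E\in\cC_k$, take the sum of the lengths of the localizations of the stalk $E_p$ at the prime ideals of $\cO_{W,p}$ of dimension $k$. This number is finite and additive, and it vanishes only on $\cC_{k-1}$. So every object of $\cB_k$ has finite length.

Let $E$ be a simple object of $\cB_k$. We claim that $\End_{\cB_k}(E)=\CC$. Choose a $k$-dimensional component $Y$ of the support of $E$ which passes through $p$. The surjection $E\to E\otimes\cO_Y$ is non-zero in $\cB_k$, hence is an isomorphism there. We may thus assume that $E$ is an $\cO_Y$-module, of some generic rank $r>0$.

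An endomorphism of $E$ in $\cB_k$ is represented by a map $E'\to E/E''$, where $E'$ and $E''$ are subsheaves of $E$ such that $E/E'$ and $E''$ are supported on proper analytic subsets of $Y$. Let $\cM_Y$ be the sheaf of meromorphic functions on $Y$. Tensoring with it gives a homomorphism of $\CC$-algebras
$$
\End_{\cB_k}(E)\longrightarrow\End_{\cM_Y}(E\otimes\cM_Y)\;,
$$
which is injective because its source is a division algebra. The $\cM_Y$-module $E\otimes\cM_Y$ is locally free of rank $r$. The characteristic polynomial of any of its endomorphisms has coefficients in $\CC(Y)=\CC$. By Cayley--Hamilton, the division algebra $\End_{\cB_k}(E)$ is algebraic over $\CC$, and the claim follows.

By Quillen's d\'evissage theorem, \cite[\S 5]{Quillen}, the group $K_1(\cB_k)$ is a direct sum of copies of $K_1(\CC)$, one for each simple object $E$. The copy attached to $E$ is the image of the map induced by the exact functor $U\mapsto U\otimes_\CC E$ on finite-dimensional vector spaces. This functor lifts to $\cA_k$. Hence the first arrow in the localization sequence
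$$
K_1(\cA_k)\longrightarrow K_1(\cB_k)\longrightarrow
K_0(\cA_{k-1})\longrightarrow K_0(\cA_k)
$$
is surjective, and the last one is injective.

The only simple object of $\cA_0$ is $\CC_p$, so $K_0(\cA_0)=\ZZ\cdot[\CC_p]$. It follows that $[\CC_p]$ has infinite order in $K_0(\Coh(W)/\cC_{-1})$. Any $\QQ$-valued homomorphism on that group which sends $[\CC_p]$ to $1$ gives the required $\mu_p$.
\end{proof}

The next lemma supplies such points.

\begin{lemma}
\label{nofunctions}
Let $Z$ be as in Proposition \ref{semisimple}. There is a countable union $\Sigma_Z$ of proper closed analytic subsets of $Z$ such that, for every $n$, any subvariety of $Z^n$ meeting $(Z\smallsetminus\Sigma_Z)^n$ has algebraic dimension zero.
\end{lemma}

\begin{proof}
We first treat a simple manifold $S$, of dimension $d\geq 2$. Let $\Sigma_S$ be a countable union of proper closed analytic subsets containing every proper subvariety of $S$ of positive dimension. Call a point of $S^m$ good if none of its coordinates lies in $\Sigma_S$. If a subvariety $Y\subset S^m$ contains one good point, then its very general point is good.

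We show by induction on $m$ that $d$ divides the dimension of such a $Y$. The image of $Y$ in the first factor is either a point or $S$. The fiber of this projection through a very general $y\in Y$ therefore has a component through $y$ of dimension $\dim Y$ or $\dim Y-d$. That component is a subvariety of $S^{m-1}$ containing a good point, so the induction hypothesis applies to it.

Suppose $Y$ had a non-constant meromorphic function. A component of its level set through a very general point would contain a good point and have dimension $\dim Y-1$. Then $d$ would divide both $\dim Y$ and $\dim Y-1$, which is impossible. Hence $a(Y)=0$.

Now let $u:V\to Z$ and $v:V\to S^k$ be given by Proposition \ref{semisimple}. Choose $\Sigma_Z$ so that, at every point $w$ of $V$ lying over $Z\smallsetminus\Sigma_Z$, both $u$ and $v$ are local isomorphisms and $v(w)$ is good. Let $Y\subset Z^n$ be a subvariety through a point $p\in(Z\smallsetminus\Sigma_Z)^n$. Take a component $Y'$ of its preimage in $V^n$ which passes through a point over $p$. Then $Y'$ is generically finite over $Y$. It is also generically finite over its image $Y''\subset S^{kn}$, and $Y''$ contains a good point. So $a(Y)=a(Y')=a(Y'')=0$.
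\end{proof}

Our second tool uses sheaves of positive rank. For a variety $W$, let $\cT(W)$ be the quotient of $\Coh(W)$ by the sheaves supported on proper analytic subsets. An object of $\cT(W)$ has finite length, bounded by its generic rank. Thus $K_0(\cT(W))$ is freely generated by the simple objects. Let $s(W)$ be the number, possibly infinite, of their isomorphism classes. For projective $W$ one has $s(W)=1$.

\begin{lemma}
\label{generic}
Let $X$ be a manifold with $s(X)\geq n$. Then the classes of the sheaves $\cO_{\Gamma_\sigma}$, $\sigma\in\sgr_n$, are linearly independent in $K(X^{2n})$.
\end{lemma}

\begin{proof}
Choose sheaves $E_1,\dots,E_n$ which are simple and pairwise non-isomorphic in $\cT(X)$, and put $E=E_1\boxtimes\dots\boxtimes E_n$. The sheaves $\sigma_*E$ are the exterior products of the $E_i$ in all possible orders, and they are non-zero in $\cT(X^n)$. It is enough to prove that $\sigma_*E$ and $\tau_*E$ have no common Jordan--H\"older factor in $\cT(X^n)$ when $\sigma\neq\tau$.

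Suppose they have one. Then there are coherent subsheaves
$$
P'\subset P\subset\sigma_*E\;,\qquad Q'\subset Q\subset\tau_*E\;,
$$
and a sheaf $N$ of positive rank with maps $N\to P/P'$ and $N\to Q/Q'$ which are generically isomorphisms. Choose a dense Zariski open set $U\subset X^n$ on which these two maps are isomorphisms and all successive quotients of the two filtrations are locally free.

In some position $i$ the product $\sigma_*E$ has the factor $E_k$, while $\tau_*E$ has a factor $E_l$ with $l\neq k$. Fix all coordinates but the $i$-th, so that the resulting copy of $X$ meets $U$, and restrict everything to that copy. The sheaves $\sigma_*E$ and $\tau_*E$ restrict to direct sums of copies of $E_k$ and of $E_l$ respectively. By the choice of $U$, the restriction of $N$ is a non-zero subquotient of both in $\cT(X)$. This contradicts $E_k\not\cong E_l$.
\end{proof}

\begin{lemma}
\label{covers}
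Suppose that $s(X)$ is finite, and let $R$ be the sum of the ranks of the simple objects of $\cT(X)$. Then $s(X')\leq R$ for every generically finite surjective map of varieties $\pi:X'\to X$.
\end{lemma}

\begin{proof}
The map $\pi$ is finite and \'etale over a dense Zariski open set. Hence $\pi^*$ induces an exact functor $\cT(X)\to\cT(X')$ which preserves ranks, and $\pi^*\pi_*E\to E$ is an epimorphism in $\cT(X')$ for every $E$. So each simple object of $\cT(X')$ is a Jordan--H\"older factor of the pull-back of a simple object of $\cT(X)$. There are at most $R$ such factors.
\end{proof}

\section{\it The proof of Theorem \ref{main}}
\label{proofmain}

Let $X$ be a non-projective K\"ahler manifold of dimension $d$, and fix $n$. We begin with the assertion on cycles. For sheaves, we first reduce condition (iii) to the other two. We then treat (i) by means of Lemma \ref{points}, and (ii) by means of Lemma \ref{generic}.

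\bigskip
\noindent{\it Cycles}
\medskip

Suppose that $\sum a_\sigma\Gamma_\sigma$ is rationally equivalent to zero. After resolving singularities and indeterminacies, we have an equality of cycles
$$
\sum_\sigma a_\sigma\Gamma_\sigma=\sum_j c_j\,g_{j*}\dv(\varphi_j)\;.
$$
Here $c_j\in\QQ$, the $Y_j$ are finitely many manifolds of dimension $nd+1$, the maps $g_j:Y_j\to X^n\times X^n$ are holomorphic, and the maps $\varphi_j:Y_j\to\PR^1$ are holomorphic and non-constant.

Let $x\in X^n$ be very general, and let $C_j$ be the fiber of $\pr_1\circ g_j$ over $x$. It is either empty or a non-singular compact curve, possibly disconnected. It meets the support of $\dv(\varphi_j)$ transversally, and only along components which dominate $X^n$. Taking fibers over $x$ in the equality above, we obtain an equality of zero-cycles on $X^n$:
$$
\sum_\sigma a_\sigma[x_\sigma]
=\sum_j c_j\,(\pr_2\circ g_j)_*\dv(\varphi_j|_{C_j})\;.
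$$

Call two points of $X^n$ equivalent if they coincide or lie on a connected compact curve. A principal divisor has degree zero on each connected component of $C_j$. So the right hand side has degree zero on each equivalence class.

If $\sigma\neq\tau$, the points $x_\sigma$ and $x_\tau$ are not equivalent. Indeed, a curve joining them would project, in a factor $i$ with $\sigma(i)\neq\tau(i)$, to a connected curve through two distinct coordinates of $x$. This contradicts Proposition \ref{campana}. Hence all $a_\sigma$ vanish, and the first assertion of the theorem is proved.

\bigskip
\noindent{\it Reduction to conditions (i) and (ii)}
\medskip

Let $d\leq 3$. Since $X$ is K\"ahler and not projective, $a(X)<d$. If $a(X)=0$, then (i) holds. If $a(X)=d-1$, then (ii) holds by Proposition \ref{lowdim}. The remaining possibility is $d=3$ and $a(X)=1$. In case (a) of Proposition \ref{lowdim}, condition (ii) holds. In case (b), $X$ dominates the surface $S/G$, which has algebraic dimension zero, so (i) holds.

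\bigskip
\noindent{\it Condition (i)}
\medskip

Among the varieties of positive dimension and algebraic dimension zero which are dominated by $X$, choose one of the smallest dimension and call it $Z$. A variety dominated by a K\"ahler manifold is bimeromorphic to a K\"ahler manifold, \cite{Varouchas}, so we may take $Z$ to be non-singular and K\"ahler. Every meromorphic image of $Z$ has algebraic dimension zero. By minimality, $Z$ satisfies the assumptions of Proposition \ref{semisimple}.

Let $\pi:\tilde X\to X$ be a modification, with $\tilde X$ non-singular, on which the map to $Z$ becomes a holomorphic map $g$. Choose points $x_1,\dots,x_n$ in the open set over which $\pi$ is an isomorphism. We do this so that their images $z_1,\dots,z_n$ in $Z$ are distinct and lie outside the set $\Sigma_Z$ of Lemma \ref{nofunctions}.

Suppose that $\sum a_\sigma[\cO_{\Gamma_\sigma}]=0$. Acting on the class of the point $x=(x_1,\dots,x_n)$, we get
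$$
\sum_\sigma a_\sigma[\CC_{x_\sigma}]=0\quad\text{in }K(X^n)\;.
$$
The linear map $(g^n)_*(\pi^n)^*$ turns this into
$$
\sum_\sigma a_\sigma[\CC_{z_\sigma}]=0\quad\text{in }K(Z^n)\;,
$$
where $z=(z_1,\dots,z_n)$. The points $z_\sigma$ are distinct. By Lemma \ref{nofunctions}, each of them satisfies the assumption of Lemma \ref{points}. Applying $\mu_{z_\tau}$ we find that $a_\tau=0$ for every $\tau$.

\bigskip
\noindent{\it Condition (ii)}
\medskip

By Lemma \ref{generic} it suffices to show that $s(X)$ is infinite. By Lemma \ref{covers} it suffices to construct, for each prime $\ell$, a generically finite cover $X'$ of $X$ with $s(X')\geq\ell$. For this purpose we may replace $X$ by a modification of the cover given by (ii). Thus the algebraic reduction $f:X\to B$ is holomorphic, and its general fiber $F$ is a connected manifold with $H^1(F,\ZZ/\ell)\neq 0$.

Let $U\subset B$ be a dense Zariski open set over which $f$ is a submersion. Choose a connected finite \'etale cover $U'\to U$ which trivializes the local system $R^1f_*\ZZ/\ell$. Let $\alpha$ be a non-zero section of this local system over $U'$, and write $X_{U'}=X\times_BU'$. The Leray spectral sequence gives an exact sequence
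$$
H^1(X_{U'},\ZZ/\ell)\longrightarrow H^0(U',R^1f_*\ZZ/\ell)
\longrightarrow H^2(U',\ZZ/\ell)\;.
$$
Since $U'$ is algebraic, the last group is also an \'etale cohomology group. Its direct limit, over smaller $U$ and larger covers $U'$, is the second Galois cohomology group of an algebraically closed field, which is zero. After changing $U$ and $U'$ we may therefore lift $\alpha$ to $H^1(X_{U'},\ZZ/\ell)$.

The lift defines an \'etale cover $Y^\circ\to X_{U'}$ with group $G=\ZZ/\ell$. The fibers of $Y^\circ\to U'$ are connected, because $\ell$ is prime and $\alpha$ is non-zero on every fiber of $X_{U'}\to U'$. By the Grauert--Remmert extension theorem, \cite{GR}, the finite \'etale cover $Y^\circ\to f^{-1}(U)$ extends uniquely to a finite map from a normal variety $Y$ onto $X$. The action of $G$ extends to $Y$. Put $X'=Y/G$ and let $q:Y\to X'$ be the quotient map. Then
$$
q_*\cO_Y=\bigoplus_\chi L_\chi\;,
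$$
where $\chi$ runs over the $\ell$ characters of $G$. Each $L_\chi$ has rank one, so it is simple in $\cT(X')$.

Suppose there is an isomorphism $L_\chi\to L_\psi$ in $\cT(X')$ with $\chi\neq\psi$. It is given by multiplication by a non-zero meromorphic function $h$ on $Y$, on which $G$ acts through the non-trivial character $\psi\chi^{-1}$. The function $h$ is algebraic over $\CC(X)=f^*\CC(B)$. Hence it takes only finitely many values on a general fiber of $Y^\circ\to U'$. That fiber is a connected manifold, so $h$ is constant on it. But $G$ preserves the fiber and multiplies $h$ by non-trivial roots of unity. Therefore $h$ vanishes on the general fiber, a contradiction.

So the $L_\chi$ are pairwise non-isomorphic in $\cT(X')$, and $s(X')\geq\ell$. This completes the proof of Theorem \ref{main}.

\bigskip
\noindent{\it Proof of Corollary \ref{cor}}
\medskip

Let $\lambda$ be a partition of $n$, and let $\sum a_\sigma\sigma\in\QQ[\sgr_n]$ be the corresponding central idempotent. The Schur functor of $\lambda$ kills $M(X)$ if and only if the idempotent correspondence
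$$
e_\lambda=\sum_\sigma a_\sigma[\cO_{\Gamma_\sigma}]
$$
is zero. By Theorem \ref{main} this never happens.

Now let $\lambda$ be the rectangle with $b^++1$ rows and $b^-+1$ columns. Its Schur functor kills the super vector space $H^*(X,\QQ)$, see \cite[\S 1]{Deligne}. By Poincar\'e duality and the K\"unneth formula, $\sum a_\sigma[\Gamma_\sigma]=0$ in $H^*(X^{2n},\QQ)$. The normal bundle of $\Gamma_\sigma$ is isomorphic to the pull-back of the tangent bundle of $X^n$ under $\pr_1$. The Riemann--Roch theorem for analytic embeddings, \cite{AH}, therefore gives
$$
\operatorname{ch}(e_\lambda)
=\pr_1^*\operatorname{td}(X^n)^{-1}\cdot\sum_\sigma a_\sigma[\Gamma_\sigma]=0\;.
$$
Thus $e_\lambda$ is the required correspondence. A non-zero idempotent is not nilpotent. It is not smash-nilpotent either, since smash-nilpotent endomorphisms in a rigid tensor category are nilpotent, \cite{AK}. For a K3 surface, $b^+=24$ and $b^-=0$, so $e_\lambda$ is the projector onto $\wedge^{25}M(X)$.

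\end{document}
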